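\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfV}{\mathsf V}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmJ}{\mathrm J}
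\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Var}{\mathrm{Var}_{\mathfrak f}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Balanced Viscosity solutions for every gradient exponent]
{Balanced Viscosity solutions for rate-independent damage\\ in every dimension and for every gradient exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knees, Rossi and Zanini constructed Balanced Viscosity solutions to a unidirectional damage system in a smooth three-dimensional domain, with a $q$-Laplacian regularization of exponent $q>3$. For the standard Laplacian, results of this kind have been limited to two dimensions. We prove existence of Balanced Viscosity solutions, and strong convergence of the time-discrete viscous scheme, for every $q>1$ and in every dimension. We allow Lipschitz domains, mixed boundary conditions, measurable elastic coefficients and initial data of finite energy. The degradation function obeys a one-sided condition which holds, for instance, if it is convex and nondecreasing. Thus the three-dimensional Ambrosio--Tortorelli model is covered. The main tool is a chain rule inequality along monotone curves, proved by a capacity argument without higher integrability of the strain. For $q\ge2$, smooth domains and data, and pure Dirichlet conditions, we also show that every solution has bounded variation in $H^1$.
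\end{abstract}

\maketitle

\section{\bf Introduction}

Let an elastic body occupy a domain $\Omega\subset\R^d$, $d\ge2$. We study the evolution of its displacement $u$ and of a damage variable $z$ according to
\begin{subequations}\label{system}
\begin{alignat}{2}
&-\Div\big(g(z)\bbC\varepsilon(u{+}u_D)\big)=\ell &\quad&\text{in }\Omega\times(0,T),\\
&\partial\cR_1(z_t)+A_qz+f'(z)+\tfrac12g'(z)\bbC\varepsilon(u{+}u_D):\varepsilon(u{+}u_D)\ni0&&\text{in }\Omega\times(0,T).\label{flow}
\end{alignat}
\end{subequations}
Here $\varepsilon(u)$ is the symmetric gradient, and $A_qz=-\Div((1+|\nabla z|^2)^{q/2-1}\nabla z)$ with natural boundary conditions. The dissipation is $\cR_1(v)=\|v\|_{L^1(\Omega)}$ if $v\le0$, and $+\infty$ otherwise. The energy is not convex, so jumps in time are to be expected. The vanishing-viscosity method \cite{EM} selects them by replacing $\cR_1$ with
\[
\cR_\epsilon(v)=\cR_1(v)+\tfrac\epsilon2\|v\|_{L^2(\Omega)}^2
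\]
and letting $\epsilon\downarrow0$. The limits should be \emph{Balanced Viscosity} ($\BV$) solutions in the sense of Mielke, Rossi and Savar\'e \cite{MRS}. These are locally stable and satisfy an exact energy balance, in which each jump is charged the cost of an optimal viscous transition.

The difficulty is the quadratic term in \eqref{flow}, which the energy controls only in $L^1(\Omega)$. Knees, Rossi and Zanini dealt with it by a fractional regularization of order $s\ge d/2$ in \cite{KRZ1}, and by taking $q>d$ in \cite{KRZ2}, where they obtained an energy inequality on certain nonsmooth domains. In \cite[Thm.~5.7]{KRZ3} they proved that the time-discrete viscous solutions converge to a $\BV$ solution if $d=3<q$, $\Omega$ is of class $\mathrm C^{1,1}$, the whole boundary is of Dirichlet type, $\bbC$ and the loads are regular, and $A_qz_0\in L^2(\Omega)$. The analyses of phase-field fracture with $q=2$ in \cite{KN,Neg,AN,Alm} are two-dimensional, while those of damage with plasticity in \cite{CL,CR,CLR} use a regularization in $H^m(\Omega)$, $m>d/2$. Indeed, for $q=2$ and $d=3$ the usual estimates require the strain to be in $L^p$ with $p>3$. As pointed out in \cite{KRZ2}, this can fail for elastic coefficients in $H^1\cap L^\infty$, by an example from \cite{NS}. Energetic solutions, which rest on global minimization, exist for all $q>1$ \cite{TM}. To our knowledge, $\BV$ solutions for general elastic coefficients were not available for any $q\le d$ when $d\ge3$.

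We obtain the following results.
\begin{description}
\item[\textbf{Existence and approximation}] Theorem~\ref{thm:main} gives $\BV$ solutions for all $d\ge2$ and $1<q<\infty$, as strong limits of the scheme of \cite{KRZ3}. The domain is Lipschitz, the boundary conditions may be mixed, and $\bbC$ is only measurable. The loads are absolutely continuous in the energy spaces, and $z_0$ need be neither stable nor more regular than $W^{1,q}$. The jump cost does not involve the auxiliary threshold $\varrho$ of \cite{KRZ3}, and it is attained. Damage takes values in $[0,1]$, and $g$ obeys the one-sided condition \eqref{G}. These two requirements are not needed in the settings of \cite{KRZ2,KRZ3}, which the theorem also covers.

\item[\textbf{Chain rule}] The energy balance comes from Theorem~\ref{thm:chain}. Since $g'\ge0$, a state with finite slope is a subsolution for $A_q$. We deduce that a monotone curve of such states is uniformly continuous in time outside a subset of $\Omega$ of small $q$-capacity, and that little elastic energy can be released on such a set. These two facts replace the higher integrability of the strain.

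\item[\textbf{Regularity}] Theorem~\ref{thm:reg} shows that, for smooth domains and data and pure Dirichlet conditions, \emph{every} $\BV$ solution lies in $\BV([0,T];H^1(\Omega))$ as soon as $q\ge2$, in any dimension. In \cite{KRZ3} this was obtained for the constructed solution and $q>3$.
\end{description}
As in \cite{MRS}, our jump transitions have an $L^2$-velocity only where they are not locally stable. In its smoother setting, \cite{KRZ3} also provides an $L^2$-bound for the driving force and transitions of finite $H^1$-length. We do not claim these two properties here; see Remark~\ref{rmk:compare}.

The limit passage follows the scheme of \cite{MRS}, with De Giorgi's variational interpolants \cite{AGS}. Lower energy estimates by means of Riemann sums are standard \cite{DFT}, and were used for vanishing-viscosity limits in \cite{DDS,CLR}. The new point is the control of the remainder in these sums.

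Section~\ref{s:2} contains the assumptions and the basic properties of the energy, and Section~\ref{s:3} the discrete estimates. The main results are stated in Section~\ref{s:4} and proved in Section~\ref{s:5}. The Appendix lists the elliptic estimates used for Theorem~\ref{thm:reg}.

\begin{notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and omit $\mathrm dx$ in integrals over subsets of $\Omega$. Inequalities between functions hold almost everywhere. A \emph{modulus} is a nondecreasing function $\omega:[0,1]\to[0,\infty)$ with $\omega(r)\to0$ as $r\downarrow0$. The constants $c,C>0$ may change from line to line.
\end{notation}

\section{\bf Preliminaries on the reduced energy}\label{s:2}

\subsection{Setup}

The following two assumptions are in force throughout.

\begin{assumption}[Domain and data]\label{ass:1}
Let $d\ge2$ and $1<q<\infty$. The domain $\Omega\subset\R^d$ is bounded and Lipschitz, $\Gamma_D\subset\partial\Omega$ has positive surface measure, and $\cU=\{u\in H^1(\Omega;\R^d):u=0\text{ on }\Gamma_D\}$. The tensor $\bbC\in L^\infty(\Omega)$ is symmetric and uniformly positive definite on symmetric matrices. The functions $f,g\in\mathrm C^1(\R)$ satisfy $f(r)\ge K_1|r|-K_2$ and $\gamma_1\le g\le\gamma_2$ with positive constants $K_i,\gamma_i$. Finally,
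\[
u_D\in W^{1,1}(0,T;H^1(\Omega;\R^d)),\qquad \ell\in W^{1,1}(0,T;\cU^*).
\]
\end{assumption}

Put $F(\xi)=\frac1q(1+|\xi|^2)^{q/2}$. For $z\in W^{1,q}(\Omega)$ the reduced energy is
\begin{gather*}
\cI(t,z)=\int_\Omega \big(F(\nabla z)+f(z)\big)+\cI_2(t,z)\in(-\infty,+\infty],\\
\cI_2(t,z)=\min_{u\in\cU}\Big(\frac12\int_\Omega g(z)\bbC\varepsilon(u{+}u_D(t)):\varepsilon(u{+}u_D(t))-\langle\ell(t),u\rangle\Big).
\end{gather*}
By Korn's inequality there is a unique minimizer $u(t,z)$. We set
\[
e(t,z)=\varepsilon(u(t,z){+}u_D(t)),\qquad \sigma(t,z)=g(z)\bbC e(t,z),\qquad w(t,z)=\tfrac12\bbC e(t,z):e(t,z).
\]

\begin{assumption}[Constitutive functions]\label{ass:2}
One of the following holds.
\begin{itemize}
\item[(A)] We have $f(0)\le f(r)+|r|$ and $g(0)\le g(r)$ for $r\le0$, and there is a modulus $\omega_0$ with
\begin{equation}\label{G}
0\le g(a)-g(b)\le\big(1+\omega_0(a-b)\big)g'(a)(a-b)\qquad\text{for }0\le b\le a\le1.
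\end{equation}
In this case the state set is $\cZ=\{z\in W^{1,q}(\Omega):0\le z\le1\}$.
\item[(B)] We have $q>d$ and $f,g\in\mathrm C^2(\R)$, and for some $p>d$ the norm $\|e(t,z)\|_p$ is bounded on bounded subsets of $[0,T]\times W^{1,q}(\Omega)$. In this case $\cZ=W^{1,q}(\Omega)$.
\end{itemize}
\end{assumption}

A subset of $\cZ$ is called \emph{bounded} if it is bounded in $W^{1,q}(\Omega)$. In both cases it is then bounded in $L^\infty(\Omega)$, so on it convergence in $L^1$, convergence in $L^2$ and weak convergence in $W^{1,q}$ coincide.

\begin{remark}
Our main concern is case (A). Condition \eqref{G} holds with $\omega_0=0$ if $g$ is convex and nondecreasing on $[0,1]$. By uniform continuity of $g'$, it also holds if $g'>0$ on $(0,1]$ and $g$ is convex near $0$. The Ambrosio--Tortorelli model corresponds to $q=2$, $f(z)=z+c(1-z)^2$ and $g(z)=\gamma_1+z^2$ for $|z|\le1$. Condition \eqref{G} excludes nonconstant $g$ with $g'(1)=0$, and we do not know whether monotonicity alone would suffice.

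Case (B) holds with $p=6$ under the hypotheses of \cite{KRZ3}, by Lemma~2.9 there. It is also the integrability property on which \cite{KRZ2} is based.
\end{remark}

\subsection{Properties of the energy and of its slope}

Let $\Lambda(t)=\|\dot u_D(t)\|_{H^1}+\|\dot\ell(t)\|_{\cU^*}$. Testing the equation for $u$, and the difference of two such equations, gives $\|u(t,z)\|_{H^1}\le C$ and
\begin{equation}\label{dep}
\|u(t',z')-u(t,z)\|_{H^1}+\|\sigma(t',z')-\sigma(t,z)\|_2
\le C\Big|\int_t^{t'}\Lambda\dd r\Big|+C\|(g(z')-g(z))e(t,z)\|_2 .
\end{equation}
By dominated convergence, $u$, $\sigma$, $w$ and $\cI_2$ are therefore continuous in $(t,z)\in[0,T]\times L^1(\Omega)$, with values in $H^1$, $L^2$, $L^1$ and $\R$. Hence $\cI$ is coercive and sequentially weakly lower semicontinuous on $[0,T]\times W^{1,q}(\Omega)$. For fixed $z$, $\cI_2(t,z)$ is a bounded quadratic form in $(u_D(t),\ell(t))$. So it is absolutely continuous in $t$, with derivative
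\begin{equation}\label{power}
\partial_t\cI(t,z)=\int_\Omega\sigma(t,z):\varepsilon(\dot u_D(t))-\langle\dot\ell(t),u(t,z)\rangle,\qquad|\partial_t\cI(t,z)|\le C\Lambda(t).
\end{equation}
We fix representatives of $\dot u_D$ and $\dot\ell$, and define $\partial_t\cI$ by this formula for all $t$. It is continuous with respect to $z\in L^1(\Omega)$.

Write the competitors for $\cI_2(t,y)$ as $u(t,z)+\phi$. By the equation for $u(t,z)$, their energy is
\[
\cI_2(t,z)+\int_\Omega(g(y)-g(z))\big(w(t,z)+\bbC e(t,z):\varepsilon(\phi)\big)+\frac12\int_\Omega g(y)\bbC\varepsilon(\phi):\varepsilon(\phi).
\]
Taking $\phi=0$ on the one hand, and completing the square on the other, we find
\begin{equation}\label{twosided}
0\le\cI_2(t,z)-\cI_2(t,y)-\int_\Omega(g(z)-g(y))w(t,z)\le\frac1{\gamma_1}\int_\Omega(g(z)-g(y))^2w(t,z).
\end{equation}

As all our curves are nonincreasing, we absorb $\cR_1$ into the energy by setting
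\[
\cJ(t,z)=\cI(t,z)-\int_\Omega z .
\]
Let $\cX=W^{1,q}(\Omega)\cap L^\infty(\Omega)$. By \eqref{twosided}, the derivative of $\cJ$ at $z\in\cZ$ in a direction $\varphi\in\cX$ is
\[
\langle\rmD_z\cJ(t,z),\varphi\rangle=\int_\Omega\rmD F(\nabla z)\cdot\nabla\varphi+\int_\Omega\big(f'(z)-1+g'(z)w(t,z)\big)\varphi .
\]
As in \cite{Neg,Alm}, we use the unilateral slope
\[
\cS(t,z)=\sup\big\{\langle\rmD_z\cJ(t,z),\varphi\rangle:\ \varphi\in\cX,\ \varphi\ge0,\ \|\varphi\|_2\le1\big\}\in[0,\infty].
\]
In the duality with $\cX$, the equation $\cS=0$ means $-\rmD_z\cI\in\partial\cR_1(0)$, and $\cR_\epsilon^*(-\rmD_z\cI)=\cS^2/(2\epsilon)$. If $\rmD_z\cI\in L^2(\Omega)$, then $\cS$ is the $L^2$-distance from $-\rmD_z\cI$ to $\partial\cR_1(0)$, the quantity used in \cite{KRZ3}. We also need
\[
Q(\xi,\xi')=F(\xi')-F(\xi)+\rmD F(\xi)\cdot(\xi-\xi'),
\]
which is nonnegative and vanishes only for $\xi=\xi'$.

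\begin{lemma}\label{l:lsc}
Let $t_n\to t$, and let $z_n\rightharpoonup z$ in $W^{1,q}(\Omega)$ with $z_n\in\cZ$.
\begin{itemize}
\item[(a)] $\cS(t,z)\le\liminf_n\cS(t_n,z_n)$.
\item[(b)] If $\cJ(t_n,z_n)\to\cJ(t,z)$, then $z_n\to z$ in $W^{1,q}(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\cS(t_n,z_n)$ has a finite limit, and we use the truncation argument of \cite{BM}. The functions $f'(z_n)+g'(z_n)w(t_n,z_n)$ converge in $L^1(\Omega)$. Let $T_\delta$ be the truncation at $\pm\delta$. The nonnegative test function $\delta+T_\delta(z_n-z)$ gives $\int_\Omega\rmD F(\nabla z_n)\cdot\nabla T_\delta(z_n-z)\le C\delta$. Since $T_\delta(z_n-z)\rightharpoonup0$ in $W^{1,q}(\Omega)$,
\[
\limsup_n\int_{\{|z_n-z|<\delta\}}\big(\rmD F(\nabla z_n)-\rmD F(\nabla z)\big)\cdot\nabla(z_n-z)\le C\delta .
\]
As $\delta$ is arbitrary and $z_n\to z$ in measure, the nonnegative integrand tends to $0$ in measure on $\Omega$. By strict monotonicity of $\rmD F$, so does $\nabla(z_n-z)$. Thus $\rmD F(\nabla z_n)\rightharpoonup\rmD F(\nabla z)$ in $L^{q'}$, and $\langle\rmD_z\cJ(t_n,z_n),\varphi\rangle\to\langle\rmD_z\cJ(t,z),\varphi\rangle$ for all $\varphi\in\cX$. This gives (a).

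(b) The lower order terms converge, so $\int_\Omega F(\nabla z_n)\to\int_\Omega F(\nabla z)$ and $\int_\Omega Q(\nabla z,\nabla z_n)\to0$. Hence $\nabla z_n\to\nabla z$ in measure. Then $F(\nabla z_n)$ converges in $L^1(\Omega)$, and Vitali's theorem applies.
\end{proof}

In the regular cases we shall have a bound of the form
\begin{equation}\label{form}
\forall\,\theta>0\ \ \exists\,C_\theta\ \ \forall\,\varphi\in H^1(\Omega):\qquad\int_\Omega(1+w(t,z))\varphi^2\le\theta\|\varphi\|_{H^1}^2+C_\theta\|\varphi\|_1^2 .
\end{equation}
In case (B) it holds uniformly on bounded sets. This follows from H\"older's inequality, the compact embedding of $H^1(\Omega)$ in $L^{2p/(p-2)}(\Omega)$, and Ehrling's lemma.

\begin{lemma}\label{l:step}
Let $y\le z$ belong to $\cZ$, let $v=z-y$, and suppose $\cS(t,z)<\infty$.
\begin{itemize}
\item[(a)] In case {\rm(A)} there is a modulus $\omega$, depending only on $f$ and $g$, such that
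\begin{equation}\label{stepA}
\cJ(t,z)-\cJ(t,y)\le\cS(t,z)\|v\|_2+\int_\Omega\omega(v)\big(1+g'(z)w(t,z)\big)v .
\end{equation}
\item[(b)] If $q\ge2$, $f,g\in\mathrm C^2(\R)$ and \eqref{form} holds at $(t,z)$, then
\begin{equation}\label{stepB}
\cJ(t,z)-\cJ(t,y)+\tfrac14\|v\|_{H^1}^2\le\cS(t,z)\|v\|_2+C\|v\|_1^2 .
\end{equation}
Here $C$ depends on $t,y,z$ only through the constants $C_\theta$ and an $L^\infty$-bound for $y$ and $z$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{twosided}, $\cJ(t,z)-\cJ(t,y)+\int_\Omega Q(\nabla z,\nabla y)\le\langle\rmD_z\cJ(t,z),v\rangle+\int_\Omega\rho$, where
\[
\rho=f(z)-f(y)-f'(z)v+\big[g(z)-g(y)-g'(z)v+\gamma_1^{-1}(g(z)-g(y))^2\big]w(t,z).
\]
In case (A), the square bracket is at most $(\omega_0(v)+Cv)g'(z)v$, by \eqref{G} and the Lipschitz continuity of $g$ on $[0,1]$. Since $f'$ is uniformly continuous there, (a) follows. For (b), use $\rho\le C(1+w(t,z))v^2$, the inequality $Q(\xi,\xi')\ge\frac12|\xi-\xi'|^2$, and \eqref{form} with $\theta$ small.
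\end{proof}

\section{\bf Estimates for the time-discrete solutions}\label{s:3}

Given $\epsilon>0$, $\tau=T/N$, $t^k=k\tau$ and $z^0\in\cZ$, choose successively
\begin{equation}\label{scheme}
z^{k+1}\in\operatorname{Argmin}\Big\{\cI(t^{k+1},z)+\tau\cR_\epsilon\Big(\frac{z-z^k}\tau\Big):z\in W^{1,q}(\Omega)\Big\}.
\end{equation}
This is the case $r=\tau$ of the problem
\begin{equation}\label{DG}
\phi(r)=\min\Big\{\cJ(t^{k+1},y)+\frac\epsilon{2r}\|y-z^k\|_2^2:\ y\in W^{1,q}(\Omega),\ y\le z^k\Big\},\qquad0<r\le\tau .
\end{equation}
Minimizers exist by the direct method, and they all lie in $\cZ$. Indeed, in case (A) replacing $y$ with $y^+$ does not increase $\cJ$, and it strictly decreases $\|y-z^k\|_2$ unless $y\ge0$.

Choose a minimizer $y_r$ for each $r$, with $y_\tau=z^{k+1}$. For $t=t^k+r\in(t^k,t^{k+1}]$ put
\[
\overline t(t)=t^{k+1},\quad\overline z(t)=z^{k+1},\quad\underline z(t)=z^k,\quad\widetilde z(t)=y_r,\quad\varsigma(t)=\frac\epsilon r\|y_r-z^k\|_2 .
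\]
Let $\widehat z$ be the piecewise affine interpolant. At $t=0$ all interpolants equal $z^0$, and $\overline t(0)=0$.

\begin{proposition}\label{p:discrete}
The function $\varsigma$ is measurable, and
\begin{equation}\label{slopes}
\cS(\overline t,\widetilde z)\le\varsigma\quad\text{on }(0,T],\qquad\cS(\overline t,\overline z)=\epsilon\|\widehat z'\|_2\quad\text{a.e.\ on }(0,T).
\end{equation}
For every $k$,
\begin{equation}\label{EDI}
\cJ(t^k,z^k)+\int_0^{t^k}\Big(\frac\epsilon2\|\widehat z'\|_2^2+\frac{\varsigma^2}{2\epsilon}\Big)\dd t\le\cJ(0,z^0)+\int_0^{t^k}\partial_t\cI(t,\underline z(t))\dd t .
\end{equation}
If $z^0$ stays in a bounded subset of $\cZ$, so do all interpolants, uniformly in $\epsilon$ and $\tau$. Moreover,
\begin{equation}\label{close}
\int_0^T\varsigma^2\dd t\le C\epsilon,\qquad
\sup_{[0,T]}\big(\|\overline z-\widehat z\|_2+\|\underline z-\widehat z\|_2+\|\widetilde z-\widehat z\|_2\big)\le C\sqrt{\tau/\epsilon}.
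\end{equation}
\end{proposition}

\begin{proof}
We follow \cite[Sec.~3.1]{AGS}. Let $D(r)=\|y_r-z^k\|_2$. Using $y_r$ and $y_{r'}$ as competitors for each other, we get for $r<r'$
\[
\frac\epsilon2\Big(\frac1r-\frac1{r'}\Big)D(r)^2\le\phi(r)-\phi(r')\le\frac\epsilon2\Big(\frac1r-\frac1{r'}\Big)D(r')^2 .
\]
Thus $D$ is nondecreasing and $\varsigma$ is measurable. Sum the first inequality over fine partitions and use $\phi\le\cJ(t^{k+1},z^k)$. This gives
\[
\phi(\tau)+\int_0^\tau\frac{\epsilon D(r)^2}{2r^2}\dd r\le\cJ(t^k,z^k)+\int_{t^k}^{t^{k+1}}\partial_t\cI(t,z^k)\dd t ,
\]
and \eqref{EDI} follows by summation. The variations $y_r-h\varphi$, with $0\le\varphi\in\cX$ and $h\downarrow0$, give the inequality in \eqref{slopes}. For $r=\tau$ the variation $y_\tau+h(z^k-y_\tau)$ turns it into the stated equality.

The right-hand side of \eqref{EDI} is bounded by \eqref{power}. On $\{z\le z^0\}$ we have $\cJ\ge\cI-\int_\Omega z^0$, so coercivity bounds all $z^k$ and $y_r$, as well as the integral on the left of \eqref{EDI}. In particular $D(r)^2\le D(\tau)^2\le C\tau/\epsilon$, whence \eqref{close}.
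\end{proof}

\section{\bf Balanced Viscosity solutions}\label{s:4}

\subsection{The solution concept and the main result}

We use the admissible curves of \cite{MRS}, parameterized by their $L^1$-length.

\begin{definition}\label{d:path}
A \emph{path} is a map $(\sft,\sfz):[a,b]\to[0,T]\times\cZ$ with the following properties.
\begin{itemize}
\item[(i)] $\sft$ is nondecreasing, $\sfz$ is nonincreasing and bounded, and
\[
\sft(s')-\sft(s)+\|\sfz(s')-\sfz(s)\|_1=s'-s\qquad\text{for }a\le s\le s'\le b.
\]
\item[(ii)] Let $\sfS(s)=\cS(\sft(s),\sfz(s))$ and $G=\{s:\sfS(s)>0\}$. On $G$ the function $\sft$ is locally constant, and $\sfz$ is locally absolutely continuous in $L^2(\Omega)$.
\end{itemize}
Its \emph{viscous cost} on $[\alpha,\beta]\subset[a,b]$ is
\[
\sfV(\alpha,\beta)=\int_{G\cap[\alpha,\beta]}\sfS(s)\|\sfz'(s)\|_2\dd s .
\]
A path with $\sft\equiv t$ is an \emph{admissible transition} at time $t$ from $\sfz(a)$ to $\sfz(b)$.
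\end{definition}

By (i) and Lemma~\ref{l:lsc}, $\sfS$ is lower semicontinuous, so $G$ is relatively open.

\begin{remark}\label{rmk:AC}
In (ii) it suffices to ask for locally finite $L^2$-length in place of absolute continuity. Indeed, on a compact interval in $G$ write the derivative of $\sfz$ as $\xi\lambda$, where $\lambda$ is the length measure, $\|\xi\|_2=1$ and $\xi\le0$. Integration over $\Omega$ gives $\mathrm ds=\|\xi\|_1\dd\lambda$. Since $\|\xi\|_1>0$, the measure $\lambda$ is absolutely continuous. Also, $\int_G\sfS\dd\lambda$ does not depend on the parameterization, so the normalization in (i) is no restriction.
\end{remark}

Let $\mathsf v(t;z_-,z_+)$ be the infimum of the viscous cost over all admissible transitions at time $t$ from $z_-$ to $z_+$. The Finsler cost of a jump is $\Delta_{\mathfrak f}(t;z_-,z_+)=\cR_1(z_+-z_-)+\mathsf v(t;z_-,z_+)$.

A bounded nonincreasing curve $z:[0,T]\to\cZ$ has one-sided $L^1$-limits $z(t_\pm)\in\cZ$, where $z(0_-)=z(0)$ and $z(T_+)=z(T)$. Its jump set $\rmJ_z$ is countable. Replacing $\cR_1$ by $\Delta_{\mathfrak f}$ at the jumps leads to the total variation
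\[
\Var(z;[s,t])=\|z(s)-z(t)\|_1+\sum_{r\in(s,t]}\mathsf v(r;z(r_-),z(r))+\sum_{r\in[s,t)}\mathsf v(r;z(r),z(r_+)).
\]

\begin{definition}\label{d:BV}
A bounded nonincreasing curve $z:[0,T]\to\cZ$ is a \emph{$\BV$ solution} of \eqref{system} if
\begin{gather}
\cS(t,z(t))=0\qquad\text{for all }t\in[0,T]\setminus\rmJ_z,\tag{$\mathrm S_{\rm loc}$}\label{S}\\
\Var(z;[0,t])+\cI(t,z(t))=\cI(0,z(0))+\int_0^t\partial_t\cI(r,z(r))\dd r\qquad\text{for all }t\in[0,T].\tag{$\mathrm E_{\mathfrak f}$}\label{E}
\end{gather}
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold. Let $z_n^0,z_0\in\cZ$ with $z^0_n\to z_0$ in $W^{1,q}(\Omega)$, and let
\[
\epsilon_n\to0,\qquad\tau_n/\epsilon_n\to0 .
\]
Take any solutions of \eqref{scheme} with these data. Then there are a subsequence and a $\BV$ solution $z$ with $z(0)=z_0$ such that, for every $t\in[0,T]$,
\begin{subequations}\label{conv}
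\begin{gather}
\overline z_n(t),\ \widehat z_n(t)\to z(t)\quad\text{strongly in }W^{1,q}(\Omega),\label{conv1}\\
\cI(t,\overline z_n(t)),\ \cI(t,\widehat z_n(t))\to\cI(t,z(t)),\label{conv2}\\
\int_0^{\overline t_n(t)}\Big(\cR_{\epsilon_n}(\widehat z_n')+\cR^*_{\epsilon_n}\big({-}\rmD_z\cI(\overline t_n,\overline z_n)\big)\Big)\dd r\to\Var(z;[0,t]).\label{conv3}
\end{gather}
\end{subequations}
For every $t\in\rmJ_z$ we have
\[
\Delta_{\mathfrak f}(t;z(t_-),z(t_+))=\cI(t,z(t_-))-\cI(t,z(t_+)).
\]
This cost is attained by an admissible transition which passes through $z(t)$ and is strongly continuous in $W^{1,q}(\Omega)$.
\end{theorem}

By \eqref{dep}, the displacements converge strongly in $H^1(\Omega;\R^d)$ at every time as well.

\subsection{Chain rule and regularity}

The next result is the key to Theorem~\ref{thm:main}.

\begin{theorem}[Chain rule inequality]\label{thm:chain}
Every path satisfies
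\begin{equation}\label{chain}
\cJ(\sft(a),\sfz(a))+\int_a^b\partial_t\cI(\sft,\sfz)\,\sft'\dd s\le\cJ(\sft(b),\sfz(b))+\sfV(a,b).
\end{equation}
In particular, $\mathsf v(t;z_-,z_+)\ge\cJ(t,z_-)-\cJ(t,z_+)$ for all $t\in[0,T]$ and $z_\pm\in\cZ$.
\end{theorem}

\begin{theorem}[Regularity]\label{thm:reg}
Suppose either that {\rm(B)} holds, or that {\rm(A)} holds together with the following conditions: $q\ge2$, $f,g\in\mathrm C^2(\R)$, $\Omega$ is of class $\mathrm C^{1,1}$, $\Gamma_D=\partial\Omega$, $\bbC$ is Lipschitz, and
\[
\sup_{t\in[0,T]}\big(\|u_D(t)\|_{W^{1,p}}+\|\ell(t)\|_{W^{-1,p}}\big)<\infty\qquad\text{for some }p\in(d,\infty).
\]
Then, for every $\BV$ solution $z$, both $z$ and $u(\cdot,z(\cdot))$ have bounded variation on $[0,T]$ with values in $H^1$.
\end{theorem}

\begin{remark}\label{rmk:compare}
The cost $\Delta^\varrho_{\mathfrak f}$ of \cite{KRZ3} is an infimum over a smaller class of transitions, whose norms, including that of $\rmD_z\cI$ in $L^2(\Omega)$, are bounded by a threshold $\varrho$. By Theorem~\ref{thm:chain},
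\[
\cI(t,z_-)-\cI(t,z_+)\le\Delta_{\mathfrak f}(t;z_-,z_+)\le\Delta^\varrho_{\mathfrak f}(t;z_-,z_+).
\]
At the jumps of a solution in the sense of \cite{KRZ3} the outer terms agree \cite[Prop.~5.10]{KRZ3}. Such a solution therefore satisfies Definition~\ref{d:BV}, with the same jump costs.

For our data, one cannot require $\rmD_z\cI\in L^2(\Omega)$. Take $q=2$, zero loads, $f$ constant on $[0,1]$, and $z_0=\frac12+c|x_1|\chi$, where $0\in\Omega$, $0\le\chi\in\mathrm C_c^\infty(\Omega)$ and $\chi(0)>0$. For small $c>0$ the constant curve $z_0$ is a $\BV$ solution, but $\rmD_z\cI=-\Delta z_0$ has a singular part.
\end{remark}

\section{\bf Proofs}\label{s:5}

\subsection{Proof of Theorem \ref{thm:chain}}

We may assume $\sfV(a,b)<\infty$. Since $\|\sfz'\|_1=1$ a.e.\ on $G$, the function $\sfS$ is then finite almost everywhere. We may also assume $\sfS(a)<\infty$. Otherwise we start from points $a_j\downarrow a$ with $\sfS(a_j)<\infty$ and use the lower semicontinuity of $\cJ$.

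All partitions $a=s_0<\dots<s_N=b$ below will satisfy $\sfS(s_k)<\infty$ for $k<N$. We write
\[
t_k=\sft(s_k),\qquad z_k=\sfz(s_k),\qquad S_k=\sfS(s_k),\qquad v_k=z_k-z_{k+1}\ge0,
\]
and sums run over $0\le k<N$. Note that $\|v_k\|_1$ does not exceed the mesh.

\begin{lemma}[Choice of partitions]\label{l:part}
Let $|\cdot|_*$ be an equivalent norm on $L^2(\Omega)$. For every $\eta>0$ there is a partition of mesh at most $\eta$ with
\[
\sum_kS_k|v_k|_*\le\int_G\sfS\,|\sfz'|_*\dd s+\eta .
\]
\end{lemma}

\begin{proof}
Start from any partition of mesh at most $\eta$, and let $[\alpha,\beta]$ be one of its cells. Given $\theta>0$, it suffices to subdivide this cell so that its sum exceeds its integral by at most $2\theta$.

If $\sfS(\alpha)=0$ there is nothing to do. Otherwise let $\gamma\in(\alpha,\beta]$ be maximal with $[\alpha,\gamma)\subset G$. If $\gamma<\beta$, then $\sfS(\gamma)=0$, and the cell $[\gamma,\beta]$ contributes nothing to the sum. The function $D(s)=|\sfz(s)-\sfz(\gamma)|_*$ is positive and locally absolutely continuous on $[\alpha,\gamma)$, and it tends to $0$ at $\gamma$. If we had $\sfS D>\theta$ on $(\alpha,\gamma)$, then
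\[
\int_\alpha^\gamma\sfS\,|\sfz'|_*\dd s\ge\theta\int_\alpha^\gamma\frac{|D'|}D\dd s=\infty .
\]
So there is $\gamma'\in(\alpha,\gamma)$ such that the cell $[\gamma',\gamma]$ contributes at most $\theta$.

Parameterize $[\alpha,\gamma']$ by the $|\cdot|_*$-arclength $r\in[0,l]$ of $\sfz$, and let $\widetilde\sfS(r)$ be the corresponding slope. For $0<h<l$, the mean over $r\in(0,h)$ of
\[
\sum_{j\ge0,\ r+jh<l}h\,\widetilde\sfS(r+jh)
\]
equals $\int_0^l\widetilde\sfS\dd r=\int_\alpha^{\gamma'}\sfS|\sfz'|_*\dd s$. Choose $r$ for which the sum is at most its mean, and take the nodes $0,r,r+h,\dots,l$. The first cell adds at most $h\sfS(\alpha)$, which is below $\theta$ for small $h$.
\end{proof}

Along partitions of vanishing mesh, \eqref{power} and dominated convergence give
\[
\sum_k\big(\cJ(t_{k+1},z_{k+1})-\cJ(t_k,z_{k+1})\big)=\sum_k\int_{s_k}^{s_{k+1}}\partial_t\cI(\sft(s),z_{k+1})\sft'(s)\dd s\to\int_a^b\partial_t\cI(\sft,\sfz)\sft'\dd s .
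\]
Consequently,
\begin{equation}\label{Xi}
\sum_k\big(\cJ(t_k,z_k)-\cJ(t_k,z_{k+1})\big)\to\Xi:=\cJ(\sft(a),\sfz(a))-\cJ(\sft(b),\sfz(b))+\int_a^b\partial_t\cI(\sft,\sfz)\sft'\dd s .
\end{equation}
We have to show $\Xi\le\sfV(a,b)$. In case (B) this follows from \eqref{stepB} and Lemma~\ref{l:part}, because $\sum_k\|v_k\|_1^2\le\eta(b-a)$.

From now on we are in case (A). Put $m_k=g'(z_k)w(t_k,z_k)\ge0$ and $\kappa=\max_{[0,1]}|1-f'|$. By the definition of the slope,
\begin{equation}\label{sub}
\int_\Omega\rmD F(\nabla z_k)\cdot\nabla\varphi+\int_\Omega m_k\varphi\le\kappa\|\varphi\|_1+S_k\|\varphi\|_2\qquad\text{for }0\le\varphi\in\cX .
\end{equation}
Our task is to control the remainder $\sum_k\int_\Omega\omega(v_k)(1+m_k)v_k$ coming from \eqref{stepA}. We first show that $\sum_km_kv_k$ cannot concentrate on a set of small capacity.

\begin{lemma}[Localized estimate]\label{l:local}
Let $\zeta\in\cX$, $E=\{\zeta<1\}$ and $y_k=\max\{z_k,\zeta\}$. Then
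\begin{equation}\label{local}
\sum_k\int_\Omega Q(\nabla y_k,\nabla y_{k+1})+\sum_k\int_{\{\zeta\le0\}}m_kv_k
\le\int_E\big(F(\nabla\sfz(b))+F(\nabla\zeta)+\kappa\big)+\sum_kS_k\|1_Ev_k\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_k=y_k-y_{k+1}$. Then $0\le\varphi_k\le1_Ev_k$, and $\varphi_k=v_k$ on $\{\zeta\le0\}$. On $\{z_k\le\zeta\}$ we have $\varphi_k=0$, hence $\nabla\varphi_k=0$. On the complement we have $\nabla z_k=\nabla y_k$. Therefore
\[
\rmD F(\nabla z_k)\cdot\nabla\varphi_k=\rmD F(\nabla y_k)\cdot\nabla\varphi_k=F(\nabla y_k)-F(\nabla y_{k+1})+Q(\nabla y_k,\nabla y_{k+1}).
\]
Insert $\varphi_k$ in \eqref{sub} and sum. The terms with $F$ telescope. The difference $F(\nabla y_N)-F(\nabla y_0)$ vanishes outside $E$ and is at most $F(\nabla\sfz(b))+F(\nabla\zeta)$ on $E$. Since $\sum_k\varphi_k\le1_E$, the claim follows.
\end{proof}

\begin{lemma}[Global estimate]\label{l:global}
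For every $K>0$ there is $C_K$ such that each partition with $\sum_kS_k\|v_k\|_2\le K$ satisfies
\[
\sum_k\int_\Omega\big(1+m_k+|\nabla z_k|^q+|\nabla z_{k+1}|^q\big)v_k\le C_K .
\]
\end{lemma}

\begin{proof}
We have $\sum_kv_k\le1$, and \eqref{local} with $\zeta=0$ gives
\begin{equation}\label{g1}
\sum_k\int_\Omega\big(Q(\nabla z_k,\nabla z_{k+1})+m_kv_k\big)\le C+K .
\end{equation}
Now test \eqref{sub} with $z_kv_k$. By convexity of $F$,
\begin{align*}
z_k\rmD F(\nabla z_k)\cdot\nabla v_k&\ge z_k\big(F(\nabla z_k)-F(\nabla z_{k+1})\big)\\
&=z_kF(\nabla z_k)-z_{k+1}F(\nabla z_{k+1})-v_kF(\nabla z_{k+1}).
\end{align*}
Summing over $k$ and dropping the terms with $m_k$, we obtain
\begin{equation}\label{g2}
\sum_k\int_\Omega\big(\rmD F(\nabla z_k)\cdot\nabla z_k-F(\nabla z_{k+1})\big)v_k\le C+K .
\end{equation}
As $0\le v_k\le1$, the lemma follows from \eqref{g1}, \eqref{g2} and the elementary inequality
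\[
c\,(|\xi|^q+|\xi'|^q)\le\rmD F(\xi)\cdot\xi-F(\xi')+C_0\,Q(\xi,\xi')+C\qquad\text{for }\xi,\xi'\in\R^d .
\]
To prove it, first replace $F$ by $F_0(\xi)=|\xi|^q/q$, and $Q$ by the corresponding $Q_0$. On the unit sphere of $\R^{2d}$, the continuous function $Q_0\ge0$ vanishes only where $\xi=\xi'$. At those points $\rmD F_0(\xi)\cdot\xi-F_0(\xi')=(1-\frac1q)|\xi|^q>0$. Compactness and homogeneity give the inequality for $F_0$, with $C=0$ and $C_0$ large. Returning to $F$ changes the right-hand side by $o(|\xi|^q+|\xi'|^q)$ at infinity. This is absorbed by halving $c$ and choosing $C$ large.
\end{proof}

Next we show that large increments over short intervals are confined to a set of small capacity.

\begin{lemma}[Quasi-uniform continuity]\label{l:cap}
For all $\delta,\theta\in(0,\frac14)$ there are $\eta_0>0$ and $0\le\psi\in\cX$ such that $\|\psi\|_{W^{1,q}}\le\theta$ and
\[
\sfz(s)-\sfz(s')\le4\delta\quad\text{on }\{\psi<1\}\qquad\text{whenever }0\le s'-s\le\eta_0 .
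\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:part} there are partitions $P_n$ of mesh at most $1/n$ with $\sum_kS_k\|v_k\|_2\le\sfV(a,b)+1$. For the partition $P_n$ put
\[
\phi_k=\delta^{-1}(v_k-\delta)^+,\qquad\psi_n=\max_k\phi_k\in\cX .
\]
Since $1_{\{v_k>\delta\}}\le v_k/\delta$, Lemma~\ref{l:global} gives $\sum_k\|\phi_k\|_{W^{1,q}}^q\le C\delta^{-q-1}$. As $|\nabla\psi_n|^q\le\sum_k|\nabla\phi_k|^q$, the sequence $(\psi_n)$ is bounded in $W^{1,q}(\Omega)$.

Fix $r>q$ with $W^{1,q}(\Omega)\subset L^r(\Omega)$. We have $|\{\phi_k>0\}|\le\|v_k\|_1/\delta\le1/(n\delta)$. The inequalities of H\"older and Sobolev yield
\[
\|\psi_n\|_q^q\le\sum_k\|\phi_k\|_q^q\le C(n\delta)^{-(1-q/r)}\sum_k\|\phi_k\|_{W^{1,q}}^q\to0 .
\]
Hence $\psi_n\rightharpoonup0$ in $W^{1,q}(\Omega)$. By Mazur's lemma, some finite convex combination $\psi$ of the $\psi_n$ has norm at most $\theta$. Let $\eta_0$ be the length of the shortest cell in the finitely many partitions involved.

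If $\psi(x)<1$, then $\psi_n(x)<1$ for one of these $n$. So all increments of $P_n$ at $x$ are less than $2\delta$. An interval of length at most $\eta_0$ is covered by at most two adjacent cells of $P_n$, and the claim follows from the monotonicity of $\sfz$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:chain}]
Fix $\delta,\theta\in(0,\frac14)$, and take $\eta_0$ and $\psi$ from Lemma~\ref{l:cap}. Put $\zeta=2-2\psi$. Then $\{\zeta\le0\}=\{\psi\ge1\}$, and $E=\{\zeta<1\}=\{\psi>\frac12\}$ has measure at most $(2\theta)^q$. Apply Lemma~\ref{l:part} with $\eta\le\min\{\eta_0,1\}$ and the norm
\[
|v|_*=\|v\|_2+\omega(1)\|1_Ev\|_2 .
\]
For the resulting partition, Lemma~\ref{l:global} holds with $K=(1+\omega(1))\sfV(a,b)+1$, which is independent of $\delta$, $\theta$ and $\eta$.

Sum \eqref{stepA} over the cells. On $\{\psi<1\}$ we use $\omega(v_k)\le\omega(4\delta)$ and Lemma~\ref{l:global}. On $\{\psi\ge1\}$ we use $\omega(v_k)\le\omega(1)$ and Lemma~\ref{l:local}. We obtain
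\[
\sum_k\big(\cJ(t_k,z_k)-\cJ(t_k,z_{k+1})\big)\le\sum_kS_k|v_k|_*+C_K\omega(4\delta)+\omega(1)R,
\]
where $R=\int_E\big(F(\nabla\sfz(b))+F(2\nabla\psi)+\kappa+1\big)$. Letting $\eta\to0$ and using \eqref{Xi},
\[
\Xi\le\sfV(a,b)+C_K\omega(4\delta)+\omega(1)\Big(R+\int_G\sfS\,\|1_E\sfz'\|_2\dd s\Big).
\]
Now let $\theta\to0$ with $\delta$ fixed. Then $|E|\to0$ and $\|\nabla\psi\|_q\to0$, so $R\to0$. The last integral tends to $0$ by dominated convergence. Finally, $\delta\to0$ gives $\Xi\le\sfV(a,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We construct a limit path, prove the energy balance along it, and then return to the physical time.

\medskip\noindent\textbf{Step 1: compactness.}
The function $\sfs_n(t)=t+\|z_n^0-\widehat z_n(t)\|_1$ maps $[0,T]$ increasingly onto an interval $[0,L_n]$, and $(L_n)$ is bounded. Let $\sft_n$ be its inverse and $\sfz_n=\widehat z_n\circ\sft_n$. These maps satisfy Definition~\ref{d:path}(i) on $[0,L_n]$, and we extend them as constants beyond $L_n$. By Proposition~\ref{p:discrete} and the theorems of Arzel\`a--Ascoli and Helly, along a subsequence
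\[
L_n\to L,\qquad(\sft_n,\sfz_n)\to(\sft,\sfz)\ \text{ uniformly in }\R\times L^2(\Omega),\qquad\sfs_n\to\sfs\ \text{ pointwise}.
\]
The limit satisfies Definition~\ref{d:path}(i) on $[0,L]$. Moreover $\sft(\sfs(t))=t$, $\sfs(0)=0$ and $\sfs(T)=L$. Put $z(t)=\sfz(\sfs(t))$. By \eqref{close}, all interpolants converge to $z(t)$ in $L^2(\Omega)$ for every $t$.

\medskip\noindent\textbf{Step 2: lower bound for the dissipation.}
Let $[\alpha,\beta]\subset[0,L]$ and $0<c<\inf_{[\alpha,\beta]}\sfS$. We claim that $\varsigma_n>c$ on $(\sft_n(\alpha),\sft_n(\beta)]$ for large $n$. If not, \eqref{slopes} gives, along a subsequence, points $s_n\to s\in[\alpha,\beta]$ with
\[
\cS\big(\overline t_n(\sft_n(s_n)),\widetilde z_n(\sft_n(s_n))\big)\le c.
\]
By \eqref{close} the arguments converge to $(\sft(s),\sfz(s))$. Lemma~\ref{l:lsc} gives $\sfS(s)\le c$, a contradiction.

It follows that $c^2(\sft_n(\beta)-\sft_n(\alpha))\le C\epsilon_n$, so $\sft$ is constant on $[\alpha,\beta]$. By lower semicontinuity of the length,
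\begin{equation}\label{length}
c\cdot\mathrm{length}_{L^2}(\sfz;[\alpha,\beta])\le\liminf_n\int_{\sft_n(\alpha)}^{\sft_n(\beta)}\varsigma_n\|\widehat z_n'\|_2\dd t ,
\end{equation}
and the right-hand side is finite by \eqref{EDI}. By Remark~\ref{rmk:AC}, $(\sft,\sfz)$ is a path.

Let $r_n\in[0,T]$ with $\sfs_n(r_n)\to s$, and let $s'<s$. Sum \eqref{length} over those cells of a dyadic partition of $[0,s']$ on which $\inf\sfS>0$, letting $c$ tend to this infimum on each cell. Since $\sfS$ is lower semicontinuous, its lower step functions increase to $\sfS$ almost everywhere under refinement. Monotone convergence and $s'\uparrow s$ give
\begin{equation}\label{liminf}
\sfV(0,s)\le\liminf_n\int_0^{r_n}\varsigma_n\|\widehat z_n'\|_2\dd t .
\end{equation}

\medskip\noindent\textbf{Step 3: energy balance along the path.}
Fix $s\in[0,L]$, and let $r_n$ be any nodes of the time grids with $\sfs_n(r_n)\to s$. Such nodes exist, because by \eqref{close} the increments of $\sfs_n$ over one time step vanish uniformly. Then $r_n\to\sft(s)$ and $\widehat z_n(r_n)\rightharpoonup\sfz(s)$. By dominated convergence, the right-hand side of \eqref{EDI} at $r_n$ tends to
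\[
\Pi(s):=\cJ(0,z_0)+\int_0^{\sft(s)}\partial_t\cI(t,z(t))\dd t=\cJ(0,z_0)+\int_0^s\partial_t\cI(\sft,\sfz)\sft'\dd r .
\]
The change of variables is valid since $\sfz=z\circ\sft$ wherever $\sft'>0$.

Put $a_n=\epsilon_n^{1/2}\|\widehat z_n'\|_2$ and $b_n=\epsilon_n^{-1/2}\varsigma_n$. By \eqref{liminf}, \eqref{EDI} and Theorem~\ref{thm:chain},
\begin{align*}
\cJ(\sft(s),\sfz(s))+\sfV(0,s)&\le\liminf_n\cJ(r_n,\widehat z_n(r_n))+\liminf_n\int_0^{r_n}a_nb_n\dd t\\
&\le\limsup_n\Big(\cJ(r_n,\widehat z_n(r_n))+\frac12\int_0^{r_n}(a_n^2+b_n^2)\dd t\Big)\\
&\le\Pi(s)\le\cJ(\sft(s),\sfz(s))+\sfV(0,s).
\end{align*}
So equality holds throughout. In particular,
\begin{equation}\label{parbal}
\cJ(\sft(s),\sfz(s))+\sfV(0,s)=\Pi(s)\qquad\text{for all }s\in[0,L].
\end{equation}
Moreover, the energies converge, and both $\int_0^{r_n}a_nb_n\dd t$ and $\frac12\int_0^{r_n}(a_n^2+b_n^2)\dd t$ tend to $\sfV(0,s)$. Thus $\|a_n-b_n\|_{L^2(0,r_n)}\to0$. With Lemma~\ref{l:lsc}(b) we conclude that
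\begin{equation}\label{strong}
\widehat z_n(r_n)\to\sfz(s)\ \text{ in }W^{1,q}(\Omega),\qquad\int_0^{r_n}\epsilon_n\|\widehat z_n'\|_2^2\dd t\to\sfV(0,s).
\end{equation}
By \eqref{parbal} the function $\cJ(\sft,\sfz)$ is continuous. Hence $\sfz$ is continuous in $W^{1,q}(\Omega)$, again by Lemma~\ref{l:lsc}(b).

\medskip\noindent\textbf{Step 4: return to the physical time.}
Write $\sft^{-1}(t)=[s_-(t),s_+(t)]\subset[0,L]$. This interval contains $\sfs(t)$, and $z(t_\pm)=\sfz(s_\pm(t))$. By Definition~\ref{d:path}(i), it is nondegenerate exactly when $t\in\rmJ_z$. Since $\sft$ is locally constant on $G$, these nondegenerate intervals cover $G$. This proves \eqref{S}.

The restriction of the path to any $[\alpha,\beta]\subset\sft^{-1}(t)$ is an admissible transition. By \eqref{parbal} and Theorem~\ref{thm:chain},
\[
\sfV(\alpha,\beta)=\cJ(t,\sfz(\alpha))-\cJ(t,\sfz(\beta))\le\mathsf v(t;\sfz(\alpha),\sfz(\beta))\le\sfV(\alpha,\beta).
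\]
This gives the assertions on optimal transitions. Applying it to the intervals $[s_-(r),\sfs(r)]$ and $[\sfs(r),s_+(r)]$ and summing, we get
\[
\Var(z;[0,t])=\|z_0-z(t)\|_1+\sfV(0,\sfs(t)).
\]
Hence \eqref{parbal} at $s=\sfs(t)$ is precisely \eqref{E}.

Finally, apply \eqref{strong} with $s=\sfs(t)$ to the nodes adjacent to $t$. The first convergence gives \eqref{conv1}, and then \eqref{conv2}. By \eqref{slopes}, the integral in \eqref{conv3} equals
\[
\|z_n^0-\overline z_n(t)\|_1+\int_0^{\overline t_n(t)}\epsilon_n\|\widehat z_n'\|_2^2\dd r ,
\]
so the second convergence gives \eqref{conv3}.\qed

\subsection{Proof of Theorem \ref{thm:reg}}

Locally stable states are more regular than general elements of $\cZ$. Around any point, a bounded subsolution is close in mean to a constant at all but a bounded number of scales. This is enough for a Campanato iteration.

\begin{lemma}\label{l:morrey}
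Assume {\rm(A)} and the additional conditions of Theorem \ref{thm:reg}. Then \eqref{form} holds, with the same constants $C_\theta$, at all $(t,z)\in[0,T]\times\cZ$ with $\cS(t,z)=0$.
\end{lemma}

\begin{proof}
The function $u=u(t,z)$ solves $\int_\Omega g(z)\bbC\varepsilon(u):\varepsilon(\phi)=\int_\Omega H:\nabla\phi$ for all $\phi\in\cU$, with $\|H\|_p\le C$. We use the notation of the Appendix. Fix $x\in\overline\Omega$ and put
\[
\nu=d(1-2/p)\in(d-2,d),\qquad M(r)=\operatorname*{ess\,sup}_{\Omega_r}z,\qquad\Phi(r)=\int_{\Omega_r}|\nabla u|^2 .
\]
Let $R=\lambda r\le R_0$ and $h=M(R)-z$. Since $\cS(t,z)=0$ and $g'(z)\ge0$, estimate (E1) applies to $h$. It gives
\[
\fint_{\Omega_r}h\le C\big(M(R)-M(r)+R\big).
\]
Let $U\in u+H_0^1(\Omega_r;\R^d)$ solve $\Div(\bbC\varepsilon(U))=0$ in $\Omega_r$. Test both equations with $u-U$, and note that $|g(z)-g(M(R))|\le Ch$ and $0\le h\le1$ on $\Omega_r$. The inequalities of Korn and H\"older, together with (E2), yield
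\[
\int_{\Omega_r}|\nabla(u-U)|^2\le C\int_{\Omega_r}\big(h^2|\nabla u|^2+|H|^2\big)\le C\Big(\fint_{\Omega_r}h\Big)^{\beta}\Phi(R)+CR^\nu,\qquad\beta=1-\frac2{p_0}.
\]
We also have $\int_{\Omega_r}|\nabla U|^2\le C\Phi(r)$. Using (E3), we obtain for $0<\vartheta\le1/(2\lambda)$
\[
\Phi(\vartheta R)\le C_1\Big(\vartheta^d+\big(M(R)-M(\vartheta R)+R\big)^\beta\Big)\Phi(R)+C_1R^\nu ,
\]
with $C_1$ independent of $\vartheta$, $R$, $x$, $t$ and $z$.

Fix $\mu\in(d-2,\nu)$, and then $\vartheta$ with $C_1\vartheta^d\le\frac12\vartheta^\mu$. Put $R_j=\vartheta^jR_0$ and $o_j=M(R_j)-M(R_{j+1})+R_j\ge0$. Then $\sum_jo_j\le1+2R_0$. So the number of indices with $C_1o_j^\beta>\frac12\vartheta^\mu$ is bounded independently of $x$, $t$ and $z$. For these indices, $\Psi_j=R_j^{-\mu}\Phi(R_j)$ satisfies the trivial bound $\Psi_{j+1}\le\vartheta^{-\mu}\Psi_j$. For all others, $\Psi_{j+1}\le\Psi_j+CR_j^{\nu-\mu}$. Hence $(\Psi_j)$ is uniformly bounded. Since $u_D(t)$ is bounded in $W^{1,p}$, the measure $\mathfrak m=(1+w(t,z))1_\Omega\dd x$ satisfies
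\[
\mathfrak m(B_r(x))\le Cr^\mu\qquad\text{for all }x\in\R^d,\ 0<r\le1 .
\]

The rest is a classical trace inequality, cf.\ \cite[Sec.~1.4]{Maz}. Extend $\varphi$ to $\R^d$ by an operator bounded in both $H^1$ and $L^1$, and let $\varphi_r(x)$ be its mean over $B_r(x)$. Poincar\'e's inequality gives $|\varphi_r(x)-\varphi_{r/2}(x)|^2\le Cr^{2-d}\int_{B_r(x)}|\nabla\varphi|^2$. By Fubini's theorem, $\|\varphi_r-\varphi_{r/2}\|^2_{L^2(\mathfrak m)}\le Cr^{2-d+\mu}\|\varphi\|_{H^1}^2$. Summing the norms over dyadic radii,
\[
\|\varphi\|_{L^2(\mathfrak m)}\le Cr^{(2-d+\mu)/2}\|\varphi\|_{H^1}+Cr^{-d}\|\varphi\|_1 .
\]
As $2-d+\mu>0$, this proves \eqref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $z$ be a $\BV$ solution. In both cases \eqref{form} holds at $(s,z(s))$, uniformly for $s\notin\rmJ_z$. Fix such an $s$ and $t>s$. Put
\[
\Theta(r)=\|z(0)-z(r)\|_1+\int_0^r\Lambda\dd r',\qquad Y=\Theta(t)-\Theta(s),\qquad X=\sup_{r\in[s,t]}\|z(r)-z(s)\|_{H^1}.
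\]
Here $X<\infty$ because $q\ge2$. By \eqref{dep} and \eqref{form}, for all $r,r'\in[s,t]$,
\begin{equation}\label{udiff}
\|u(r,z(r'))-u(s,z(s))\|_{H^1}+\|\sigma(r,z(r'))-\sigma(s,z(s))\|_2\le C(X+Y).
\end{equation}
Let $t'\in[s,t]$. The balance \eqref{E} implies $\cJ(t',z(t'))\le\cJ(s,z(s))+\int_s^{t'}\partial_t\cI(r,z(r))\dd r$. With \eqref{power} and \eqref{udiff} we get
\[
\cJ(s,z(t'))-\cJ(s,z(s))\le\int_s^{t'}\big(\partial_t\cI(r,z(r))-\partial_t\cI(r,z(t'))\big)\dd r\le CY(X+Y).
\]
By \eqref{stepB} and \eqref{S}, the left-hand side is at least $\frac14\|z(t')-z(s)\|_{H^1}^2-CY^2$. Thus $X^2\le CY(X+Y)$, and so $X\le CY$. Using \eqref{udiff} again,
\[
\|z(t)-z(s)\|_{H^1}+\|u(t,z(t))-u(s,z(s))\|_{H^1}\le C\big(\Theta(t)-\Theta(s)\big)\qquad\text{for }s\notin\rmJ_z,\ t>s .
\]
Given any partition $0=t_0<\dots<t_N=T$, choose $s_j\in(t_{j-1},t_j)\setminus\rmJ_z$. For $1\le j<N$, comparing both $t_j$ and $t_{j+1}$ with $s_j$ bounds the increment over $[t_j,t_{j+1}]$ by $2C(\Theta(t_{j+1})-\Theta(t_{j-1}))$. The increment over $[t_0,t_1]$ is bounded because $z$ and $u$ are bounded in $H^1$. Hence the total variation is at most $C(1+\Theta(T))$.
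\end{proof}

\appendix
\section{Classical elliptic estimates}

These estimates are used only in Lemma~\ref{l:morrey}. Let $\Omega$ be of class $\mathrm C^{1,1}$, $\bbC$ Lipschitz, $q\ge2$, $p>2$ and $\kappa\ge0$. For $x\in\overline\Omega$ write $\Omega_r=\Omega\cap B_r(x)$. There are $\lambda\ge2$, $R_0>0$, $p_0\in(2,p)$ and $C$, independent of $x$ and of the functions below, such that the following hold whenever $\lambda r\le R_0$.

\begin{itemize}
\item[(E1)] \emph{Weak Harnack inequality.} Let $h\in\cX$ be nonnegative on $\Omega_{\lambda r}$, and let $\int_\Omega\rmD F(\nabla h)\cdot\nabla\varphi\ge-\kappa\int_\Omega\varphi$ for all $0\le\varphi\in\cX$. Then
\[
\fint_{\Omega_r}h\le C\Big(\operatorname*{ess\,inf}_{\Omega_r}h+r\Big).
\]
This is \cite[Thm.~1.2]{Tru} applied to $h+r$. Near $\partial\Omega$ one first flattens the boundary and reflects evenly, which preserves the structure conditions.

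\item[(E2)] \emph{Reverse H\"older inequality.} Let $\gamma_1\le a\le\gamma_2$ be measurable and $H\in L^p(\Omega;\R^{d\times d})$. If $u\in H^1_0(\Omega;\R^d)$ solves $\Div(a\bbC\varepsilon(u))=\Div H$, then
\[
\Big(\fint_{\Omega_r}|\nabla u|^{p_0}\Big)^{2/p_0}\le C\fint_{\Omega_{2r}}|\nabla u|^2+C\Big(\fint_{\Omega_{2r}}|H|^p\Big)^{2/p}.
\]
This is the usual consequence of Caccioppoli's inequality and Gehring's lemma \cite[Ch.~6]{Giu}. Korn's inequality in $H^1_0$ provides the coercivity.

\item[(E3)] \emph{Schauder estimate} \cite[Ch.~10]{Giu}. If $U\in H^1(\Omega_r;\R^d)$ solves $\Div(\bbC\varepsilon(U))=0$ in $\Omega_r$ and vanishes on $\partial\Omega\cap B_r(x)$, then
\[
\sup_{\Omega_{r/2}}|\nabla U|^2\le C\fint_{\Omega_r}|\nabla U|^2 .
\]
\end{itemize}

\end{document}
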